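# Spectral gaps of semipositive line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $L$ be a holomorphic line bundle with a smooth metric of semipositive curvature on a compact complex manifold $X$. We study the smallest positive eigenvalue of the $\bar\partial$-Laplacian with values in $L^k\otimes E$ as $k\to\infty$. Siu conjectured that on sections of $L^k$ it is bounded below when the curvature is positive at one point, and Donnelly showed that this is false. There remains the problem of a lower bound by a power of $k$. We prove such a bound, in all degrees and for every $E$, when $X$ is Moishezon and $L$ is semiample. The power can be arbitrarily large, and without semiampleness there is no bound of any kind. When $X$ is Kähler, $E$ is the canonical bundle, and the curvature is positive at one point, we prove the bound $c/\log k$ and show that it is sharp. As a consequence the Bismut–Vasserot formula for the analytic torsion holds in both cases.

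## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$ with a hermitian form $\omega$. Let $L$ and $E$ be holomorphic vector bundles with smooth hermitian metrics, $L$ being of rank one. For $0\le q<n$ we denote by $\lambda_q(k,E)$ the largest constant such that
$$
\lambda_q(k,E)\,\operatorname{dist}(u,\ker\bar\partial)^2\le\|\bar\partial u\|^2
$$
for all smooth $(0,q)$-forms $u$ with values in $L^k\otimes E$. Then $\lambda(k,E)=\min_q\lambda_q(k,E)$ is the smallest positive eigenvalue of $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$. Changing $\omega$ or the metric of $E$ changes these numbers by factors bounded independently of $k$.

If $e$ is a local holomorphic frame of $L$ and $|e|^2=e^{-\varphi}$, then the curvature of $L$ is $\theta=i\partial\bar\partial\varphi$.

**Definition 1.** The bundle $L$ is *semipositive* if $\theta\ge0$, and *quasi-positive* if in addition $\theta>0$ at some point. It is *semiample* if some positive power of $L$ is generated by its sections. The pair $(L,E)$ has a *polynomial gap* if there exist $c>0$ and $N$ such that $\lambda(k,E)\ge ck^{-N}$ for all $k\geq1$.

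If $\theta>0$ everywhere then $\lambda(k,E)\ge ck$, by the Bochner–Kodaira formula. If $L$ is ample and $\theta\ge0$ then $\lambda(k,E)\ge c$, as one sees by changing the metric on a fixed number of factors of $L^k$. On a Riemann surface Marinescu and Savale (see [MS1]) obtained the bound $ck^{2/r}$ when $\theta\geq0$ vanishes to order at most $r-2$. In all these cases $L$ is ample.

In his work on the Grauert–Riemenschneider conjecture Siu (see [S1]) conjectured that $\inf_k\lambda_0(k,\mathcal O)>0$ for every quasi-positive $L$. This was disproved by Donnelly in [Do]. For applications much less is needed. Hsiao and Marinescu (see [HM]) showed that a polynomial gap, even in a localized form, gives the full expansion of the Bergman kernel where $\theta>0$. We will see that a polynomial gap is also what is needed for the asymptotics of the analytic torsion. The problem is thus to decide whether a polynomial gap exists when $L$ is not ample. We prove the following.

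**Theorem A.** *If $X$ is Kähler and $L$ is quasi-positive then there exists $c>0$ such that*
$$
\lambda(k,K_X)\ge\frac{c}{\log k}
$$
*for all $k\ge2$. For $\lambda_0(k,K_X)$ this holds on any compact complex manifold.*

**Theorem B.** *Each of the following occurs for a quasi-positive bundle $L$, with a real analytic metric, on a projective surface $X$.*

(a) *$L$ is semiample and $\lambda_0(k,K_X)\le C/\log k$.*

(b) *Given integers $M\ge1$ and $N\ge0$, the bundle $L$ is semiample and $\lambda_0(k,E)\le Ck^{-N-1+1/M}$, where $E$ is a line bundle which is trivial when $N=0$.*

(c) *Given any sequence $\delta_k>0$, we have $\liminf_k\lambda_0(k,\mathcal O)/\delta_k=0$.*

Thus Theorem A is sharp, Siu's conjecture fails by a power of $k$ even for semiample bundles, and in general there is no polynomial gap. Our main result is that (c) cannot happen when $L$ is semiample.

**Theorem C.** *Let $X$ be a Moishezon manifold, for example a projective manifold. If $L$ is semiample, with any smooth semipositive metric, then $(L,E)$ has a polynomial gap for every $E$.*

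A quasi-positive bundle is big, so that $X$ is then Moishezon (see [S2] and [D2]). Hence Theorem C covers every semiample bundle in Siu's setting. It does not require $\theta$ to be positive anywhere.

To state the application we set
$$
\zeta_k(s)=\sum_{q=1}^n(-1)^{q+1}q\sum_{\lambda}\lambda^{-s},
$$
where $\lambda$ runs over the positive eigenvalues of $\Box$ on $(0,q)$-forms with values in $L^k\otimes E$. This function continues holomorphically to $s=0$, and $\zeta_k'(0)$ is, up to normalization, the logarithm of the analytic torsion. Let $dV=\omega^n/n!$ and $\Delta=(\theta/2\pi)^n/\omega^n$.

**Theorem D.** *Suppose that $\omega$ is Kähler, that $L$ is semipositive, and that $(L,E)$ has a polynomial gap. Then, with $0\log0=0$,*
$$
\zeta_k'(0)=\frac{\operatorname{rank}E}{2}\,k^n\int_X\Delta\log(k^n\Delta)\,dV+o(k^n).
$$
*In particular this holds when $X$ is projective and $L$ is semiample, and also when $L$ is quasi-positive and $E=K_X$.*

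For $\theta>0$ this is the theorem of Bismut and Vasserot [BV]. For Riemann surfaces, with $\theta$ vanishing to finite order, it is proved in [MS2].

The difficulty in Theorem C is that the groups $H^q(X,L^k\otimes E)$ need not vanish, so that no coercive estimate is available. Moreover, by Theorem B, each exact sequence used in the argument may cost a power of $k$. We therefore work with sequences of forms which decrease faster than every power of $k$, and for which such losses and the errors of localization do no harm. These sequences define a cohomology theory for coherent sheaves. We show that Serre's vanishing theorem holds for it on the image of $X$ in projective space, although this image may be singular and the metric on it is in general only Hölder continuous.

*Remarks.* Division with bounds on small cubes is a method of Ehrenpreis, Malgrange and Hörmander (see [H, §7.6]). Lemma 3(i) is an analogue of Fujita's vanishing theorem, and Proposition 4 uses Grothendieck's dévissage. Singular weights with a small exponent, which we use for Theorem A, occur in Demailly's proof of the Kawamata–Viehweg theorem. We do not compute the exponent in Theorem C, and we give no criterion for a polynomial gap for a general bundle which is not semiample.

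## 2. Notation

1. The constants $c$ and $C$ are positive and independent of $k$. If $\omega=i\sum dz_j\wedge d\bar z_j$ at a point then the $d\bar z_J$ are orthonormal there. We denote by $a_1\le\dots\le a_n$ the eigenvalues of $\theta$ with respect to $\omega$.

2. At each point we can choose coordinates and a frame of $L$ such that $\varphi=\sum a_j|z_j|^2+O(|z|^3)$. After the dilation $z\mapsto k^{-1/2}z$ the operators $k^{-1}\Box$ are uniformly elliptic on the unit ball, with coefficients bounded in $C^\infty$. Hence
$$
\sup|\nabla^mu|\le C_mk^{(n+m)/2}\sum_{j\le n+m}\|(k^{-1}\Box)^ju\|. \tag{1}
$$

3. If $\omega$ is Kähler then the Bochner–Kodaira formula gives, for $(0,q)$-forms with values in $L^k\otimes E$,
$$
\|\nabla^{0,1}u\|^2+k\int(a_1+\dots+a_q)|u|^2dV\le(\Box u,u)+C\|u\|^2. \tag{2}
$$

4. If $\lambda=\lambda_q(k,E)$ then there is a $(0,q)$-form $v$ such that
$$
\|v\|=1,\qquad v\perp\ker\bar\partial,\qquad\bar\partial^*\bar\partial v=\lambda v. \tag{3}
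$$
Both $v$ and $f=\bar\partial v$ are eigenforms of $\Box$ with eigenvalue $\lambda$, and $\|f\|^2=\lambda$. Every solution of $\bar\partial u=f$ satisfies $\|u\|\ge1$.

## 3. Proof of Theorem A

Suppose first that $X$ is Kähler. Since $L$ is big, $X$ is projective by Moishezon's theorem. By Kodaira's lemma $L^m\cong A\otimes\mathcal O(D)$ for some $m$, with $A$ ample and $D$ effective. We give $A$ a metric of positive curvature and take this curvature for $\omega$. Let $s$ be a section defining $D$, with $|s|\le1$ in the induced metric.

If $0<t\le1$ and $k\ge m$, then multiplying the metric of $L^k$ by $|s|^{-2t}$ gives a singular metric whose curvature current is at least $(k-tm)\theta+t\omega\ge t\omega$. We use the $L^2$ existence theorem for such metrics on projective manifolds (see [D1]). It states that if $f$ is a closed $(n,q)$-form, $q\ge1$, then $\bar\partial u=f$ has a solution with
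$$
\int|u|^2|s|^{-2t}dV\le\frac1t\int|f|^2|s|^{-2t}dV,
$$
provided that the right side is finite.

Take $f=\bar\partial v$ as in (3). We may assume that $\lambda\le1$, so that $\sup|f|^2\le Ck^n\lambda$ by (1). Fix $\tau\in(0,1]$ such that $|s|^{-2\tau}$ is integrable, and set $t=\varepsilon\tau$ with $0<\varepsilon<1$. By Hölder's inequality
$$
\int|f|^2|s|^{-2t}dV\le\lambda^{1-\varepsilon}\Big(\int|f|^2|s|^{-2\tau}dV\Big)^{\varepsilon}\le(Ck^n)^\varepsilon\lambda .
$$
Choosing $\varepsilon=1/\log k$ we obtain $1\le\|u\|^2\le C\lambda\log k$ for large $k$. The remaining values of $k$ affect only the constant.

If $X$ is not Kähler it is still Moishezon, so there is a modification $\mu:\tilde X\to X$ with $\tilde X$ smooth and projective. Choose a Kähler form $\tilde\omega\ge\mu^*\omega$. Pulling back preserves the norm of $(n,0)$-forms and does not increase the norm of $(n,1)$-forms. It also identifies the holomorphic $L^k$-valued $n$-forms on the two manifolds. Hence $\lambda_0$ on $X$ is at least $\lambda_0$ on $\tilde X$, and Theorem A follows.

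## 4. Small eigenvalues

In this section we prove Theorem B. In each case we give a smooth section $u$ which is orthogonal to the holomorphic sections, so that $\lambda_0\le\|\bar\partial u\|^2/\|u\|^2$.

In the first two examples $X$ is obtained from $\mathbb P^2$ by blowing up points over the origin of $\mathbb C^2$, and $L$ is the pull-back of $\mathcal O(1)$ with the Fubini–Study metric. We set $\rho=|x|^2+|y|^2$ and use the frame $e$ with $|e|^2=(1+\rho)^{-1}$. We fix $\chi\in C_0^\infty(\mathbb R)$ equal to one near $0$. The terms containing derivatives of $\chi(\rho)$ are exponentially small in $k$ and will be omitted.

**Proposition 1.** *Let $X$ be obtained by blowing up the origin and then the point $y/x=0$ of the exceptional curve. Then $\lambda_0(k,K_X)\le C/\log k$.*

*Proof.* The part of $X$ over $\mathbb C^2$ is covered by three charts, given by
$$
(x,y)=(x,x^2\sigma),\qquad(x,y)=(s\tau,s^2\tau),\qquad(x,y)=(ys',y).
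$$
On this part $\sigma=y/x^2$ is a holomorphic map to $\mathbb P^1$. Let $b=|\sigma|^2/(1+|\sigma|^2)$ and
$$
u=\chi(\rho)\,b\,\frac{dx\wedge dy}{y}\,e^k=\chi(\rho)\frac{\bar y}{|y|^2+|x|^4}\,dx\wedge dy\;e^k .
$$
In the three charts $dx\wedge dy/y$ equals $dx\wedge d\sigma/\sigma$, $-ds\wedge d\tau$ and $ds'\wedge dy$. Hence $u$ is smooth. A holomorphic section has the form $P\,dx\wedge dy\,e^k$ with $P$ entire, and integration in $\arg y$ shows that it is orthogonal to $u$.

Integrating over $|x|,|y|\le k^{-1/2}$ we find $\|u\|^2\ge ck^{-1}\log k$. On the support of $u$ we have $|d\sigma|\le C(1+|\sigma|^2)$, and therefore $|\bar\partial b|\le C|\sigma|/(1+|\sigma|^2)$. With $dA$ denoting area in the plane,
$$
\|\bar\partial u\|^2\le C\int\frac{dA(x)}{(1+|x|^2)^k}\int\frac{dA(\sigma)}{(1+|\sigma|^2)^2}\le\frac Ck .
$$
This proves the proposition. ∎

For the second example we blow up the origin and denote by $\Gamma$ the exceptional curve, as well as its strict transforms. We then blow up the two points of $\Gamma$ given by the axes. After this we blow up, $M-1$ times, the two points where $\Gamma$ meets the newest exceptional curves. Let $E=\mathcal O(N\Gamma)$ and let $s_\Gamma$ be a section defining $\Gamma$.

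**Proposition 2.** *On this surface $\lambda_0(k,E)\le Ck^{-N-1+1/M}$.*

*Proof.* The rotations of $x$ and of $y$, and the interchange of $x$ and $y$, lift to $X$. We choose the metrics so that $\omega$ and $|s_\Gamma|$ are invariant. Let $b=(|x|^2-|y|^2)/\rho$, which is smooth over $\mathbb C^2$. Let $\beta$ be a smooth odd function equal to one on $[\frac12,1]$, and set
$$
u=\chi(\rho)\beta(b)s_\Gamma^Ne^k .
$$
A holomorphic section has the form $Ps_\Gamma^Ne^k$ with $P$ entire. In its inner product with $u$, averaging over the rotations replaces $P$ by $P(0)$. The interchange then shows that the inner product is zero.

The form $d\beta(b)$ is supported where $|b|\le\frac12$. There $x$ and $y/x$ are coordinates and $|s_\Gamma|\le C|x|$. Hence
$$
\|\bar\partial u\|^2\le C\int|x|^{2N}(1+|x|^2)^{-k}dA(x)\le Ck^{-N-1}.
$$
Along one of the last two exceptional curves $x$ vanishes to order $M$ and $y$ to order $M+1$. Let $w=0$ define this curve near a general point. Near that point $\beta(b)=1$, $|s_\Gamma|\ge c$ and $\rho\le C|w|^{2M}$. Thus $\|u\|^2\ge ck^{-1/M}$, and the proposition follows. ∎

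This example is a dumbbell in the sense of Cheeger. Its neck is narrowed by a holomorphic factor which vanishes to order $N$ where a Gaussian concentrates. The same factor accounts for the loss of derivatives of Kohn's operators in [K].

The third example is of the type introduced by Grauert [G]. Flat bundles of infinite order are the known source of small eigenvalues (compare [Do]), and we add only a choice of the monodromy. Let $T=\mathbb C/(\mathbb Z+i\mathbb Z)$ and let $A$ be a line bundle on $T$ of constant positive curvature. Let $p:X\to T$ be the total space of $A^{-1}$, completed by a section $T_\infty$ at infinity.

Give $\mathcal O(T_\infty)$ the metric in which its canonical section $e$ satisfies $|e|^2=(1+|v|^2)^{-1}$ at $v\in A^{-1}$. The curvature $i\partial\bar\partial\log(1+|v|^2)$ is semipositive, and is positive when $v\ne0$. Let $F$ be the flat unitary bundle on $T$ with monodromy $e^{2\pi i\alpha}$ along $1$ and trivial monodromy along $i$. We set $L=\mathcal O(T_\infty)\otimes p^*F$.

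**Proposition 3.** *If $\alpha$ is irrational then $\lambda_0(k,\mathcal O)\le C\operatorname{dist}(k\alpha,\mathbb Z)^2$.*

*Proof.* Let $\varepsilon$ be the difference between $k\alpha$ and the nearest integer. Then $u=\exp(2\pi i\varepsilon\operatorname{Re}z)\,e^k$ is a smooth section of $L^k$, and $|\bar\partial u|\le C|\varepsilon||u|$. Take $\omega$ invariant under rotation of the fibres. If $ge^k$ is holomorphic, then the average of $g$ over these rotations is a holomorphic section of $F^k$ on $T$, and so it is zero. Hence $u\perp ge^k$. ∎

By Baire's theorem there is an irrational $\alpha$ such that $\operatorname{dist}(k\alpha,\mathbb Z)^2<\delta_k/k$ for infinitely many $k$. This gives (c), and Theorem B is proved.

## 5. Rapidly decreasing sequences

In this section $V$ is a compact complex manifold and $H$ is a holomorphic line bundle on $V$. The metric of $H$ is assumed only to be Hölder continuous, with exponent $\alpha\in(0,1]$. Nothing is assumed about its curvature.

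**Definition 2.** We denote by $\mathcal S$ the sheaf of sequences $(u_k)_{k\ge1}$ of smooth sections of $H^k$ with the following property. If $u_k=g_ke^k$ in a local holomorphic frame with $|e|^2=e^{-\varphi}$, then
$$
\sup_k\sup_Kk^m|D^\beta g_k|e^{-k\varphi/2}<\infty
$$
for all $m$, all $\beta$, and all compact sets $K$ in the chart. The sheaf $\mathcal S^q$ of sequences of $(0,q)$-forms is defined in the same way.

This condition does not depend on the frame. The $\mathcal S^q$ are modules over $C^\infty$, and $\bar\partial$ maps $\mathcal S^q$ to $\mathcal S^{q+1}$.

We will use two theorems of Malgrange (see [M, Chapter VI]).

- If $P$ is an $r\times s$ matrix of holomorphic functions on $U\subset\mathbb C^d$, then $g\in C^\infty(U)^r$ belongs to $P\,C^\infty(U)^s$ if and only if this is true of its formal Taylor series at every point. In particular $P\,C^\infty(U)^s$ is closed.
- The sheaf $C^\infty$ is flat over $\mathcal O$.

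**Lemma 1.** *Let $P$ be as above, with $U$ a chart on which $H$ is trivial. Let $u\in\mathcal S(U)^r$. Suppose that the coefficients $g_k$ of the $u_k$ are supported in a fixed compact set, and that $g_k\in P\,C^\infty(U)^s$ for each $k$. Then $u\in P\,\mathcal S(U)^s$.*

*Proof.* Let $K\subset U$ be a compact neighborhood of the supports. By the open mapping theorem, for each $m$ there exist $m'$ and $C_m$ with the following property. Every $g\in P\,C^\infty(U)^s$ supported in $K$ can be written as $Pv$ with $\|v\|_{C^m(K)}\le C_m\|g\|_{C^{m'}}$.

For each $k$ take a partition of unity $\{\chi_\nu\}$ on the support of $g_k$, subordinate to cubes in $K$ of side $ck^{-1/\alpha}$ with bounded overlap. Let $\chi_\nu'$ be supported in the same cube and equal to one on the support of $\chi_\nu$. Each derivative of these functions is bounded by a power of $k$, and the oscillation of $k\varphi$ on each cube is bounded.

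Write $\chi_\nu g_k=Pv_\nu$ with the above estimate, and set $v_k^{(m)}=\sum\chi_\nu'v_\nu$. Then $Pv_k^{(m)}=g_k$, and
$$
\max_{|\beta|\le m}\sup|D^\beta v_k^{(m)}|e^{-k\varphi/2}
$$
decreases faster than every power of $k$. Choose $k_1<k_2<\cdots$ so that this quantity is at most $k^{-m}$ when $k\ge k_m$. Take $v_k=v_k^{(m)}$ when $k_m\le k<k_{m+1}$, and $v_k=v_k^{(1)}$ when $k<k_1$. This is the required solution. ∎

Let $\mathcal F$ be a coherent analytic sheaf. The $k$-th component of the complex $\Gamma(V,\mathcal F\otimes_{\mathcal O}\mathcal S^\bullet)$ is a direct summand. It is the Dolbeault complex of $\mathcal F\otimes H^k$, and by flatness its cohomology is $H^\bullet(V,\mathcal F\otimes H^k)$.

**Definition 3.** We denote by $\hat H^q(V,\mathcal F)$ the cohomology of the quotient of $\Gamma(V,\mathcal F\otimes_{\mathcal O}\mathcal S^\bullet)$ by the direct sum of its components. A class $\xi\in\hat H^q(V,\mathcal F)$ determines classes $\xi_k\in H^q(V,\mathcal F\otimes H^k)$ for large $k$. We call $\xi$ *termwise zero* if $\xi_k=0$ for all large $k$.

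These groups have the following properties.

1. *A short exact sequence of coherent sheaves gives a long exact sequence of the $\hat H^q$.* Indeed, let $\mathcal O^s\xrightarrow{P}\mathcal O^r\xrightarrow{Q}\mathcal O^t$ be exact, and let $u$ be a germ of $\mathcal S^r$ with $Qu=0$. After multiplication by a cutoff function each $u_k$ is in the range of $P$, by the flatness of $C^\infty$. Then $u\in P\mathcal S^s$ by Lemma 1. Thus $\mathcal S$ is flat over $\mathcal O$. Since the sheaves $\mathcal F\otimes\mathcal S^q$ are fine, the assertion follows.

2. *A termwise zero class in $\hat H^0(V,\mathcal F)$ is zero.* This is Lemma 1 applied to a local presentation of $\mathcal F$.

3. *For every integer $b$ we have $\hat H^q(V,\mathcal F\otimes H^b)\cong\hat H^q(V,\mathcal F)$.* The isomorphism is a shift of the index $k$.

4. *If $q>\dim V$ then $\hat H^q(V,\mathcal F)=0$.*

**Lemma 2.** *Let $Z\subset V$ be a closed complex submanifold, and let $\mathcal F$ be a coherent sheaf on $Z$, regarded also as a sheaf on $V$. Then restriction gives isomorphisms $\hat H^q(V,\mathcal F)\to\hat H^q(Z,\mathcal F)$.*

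*Proof.* Take coordinates $(z,w)$ in which $Z=\{w=0\}$. Taylor expansion in $\bar w$ along $Z$ defines an $\mathcal O_Z$-linear map
$$
\mathcal S_V/(w)\mathcal S_V\longrightarrow\prod_\beta\mathcal S_Z\,\bar w^\beta. \tag{4}
$$
If $u$ is in the kernel, then each $u_k$ lies formally in the ideal $(w)$ at every point. Hence $u\in(w)\mathcal S_V$, by Malgrange's theorem and Lemma 1.

To see that (4) is surjective, let $c_\beta\in\mathcal S_Z$ be given, with supports in a fixed compact set. Set
$$
g_k(z,w)=\sum_\beta c_{\beta,k}(z)\,\bar w^\beta\,\chi(R_\beta k^{1/\alpha}w),
$$
where $\chi$ is a cutoff function equal to one near $0$ and $R_\beta\ge1$. On the support of each term $k\varphi(z,w)=k\varphi(z,0)+O(1)$, so each term belongs to $\mathcal S_V$. The seminorms of the term with index $\beta$ which involve fewer than $|\beta|$ derivatives tend to zero as $R_\beta\to\infty$. Hence the series converges in $\mathcal S_V$ if the $R_\beta$ grow fast enough. Thus (4) is an isomorphism.

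It follows that $\mathcal S_V^\bullet/(w)\mathcal S_V^\bullet$ is locally the complex of forms in $d\bar w$ whose coefficients are formal power series in $\bar w$ over $\mathcal S_Z^\bullet$. The homotopy of the formal Poincaré lemma in $\bar w$ retracts this complex onto $\mathcal S_Z^\bullet$. The homotopy is $\mathcal O_Z$-linear, so it persists after tensoring with $\mathcal F$.

Restriction is therefore a quasi-isomorphism of bounded complexes of fine sheaves, and hence of their global sections. The same holds for each component, and the lemma follows. ∎

## 6. Direct images

Now let $X$ be projective and let $L$ be semipositive. Suppose that $L=\pi^*H$, where $\pi:X\to\mathbb P$ is a map to a projective space, with connected fibres, and $H=\mathcal O(1)$. Let $Y=\pi(X)$.

We first show that the metric of $L$ is the pull-back of a Hölder metric on $H$. Write it as $e^{-\psi}$ times the pull-back of the Fubini–Study metric. Then $\psi$ is plurisubharmonic on each fibre of $\pi$, and so it is constant there. Hence the smooth function $\psi(x)-\psi(x')$ vanishes on the analytic set $\Sigma=\{\pi(x)=\pi(x')\}$. By the inequality of Łojasiewicz there is $\alpha>0$ such that
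$$
|\psi(x)-\psi(x')|\le C\operatorname{dist}((x,x'),\Sigma)\le C\operatorname{dist}(\pi(x),\pi(x'))^\alpha .
$$
Thus $\psi$ descends to a Hölder function on $Y$, which we extend to a Hölder function on $\mathbb P$. This defines a metric on $H$. We form the groups $\hat H^q$ on $\mathbb P$, on $X$ and on $X\times\mathbb P$ with this metric and its pull-backs. On $X$ a sequence lies in $\mathcal S^q$ exactly when all the norms $\sup|\nabla^mu_k|$ decrease faster than every power of $k$.

**Lemma 3.** *Let $A$ be an ample line bundle and $\mathcal F$ a coherent sheaf on $X$. Then for all sufficiently large $a$:*

(i) *$\hat H^q(X,\mathcal F\otimes A^a)=0$ when $q>0$;*

(ii) *pulling back gives isomorphisms $\hat H^q(\mathbb P,\pi_*(\mathcal F\otimes A^a))\to\hat H^q(X,\mathcal F\otimes A^a)$ for all $q$.*

*Proof.* For (i) suppose first that $\mathcal F=\mathcal O$. If $a$ is large then, since $\theta\ge0$, the Bochner–Kodaira formula gives $\Box\ge1$ on forms of positive degree with values in $L^k\otimes A^a$, for all $k$. If the $f_k$ are closed, then $u_k=\bar\partial^*\Box^{-1}f_k$ satisfies
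$$
\bar\partial u_k=f_k,\qquad\|u_k\|\le\|f_k\|,\qquad\Box u_k=\bar\partial^*f_k .
$$
By (1), if $(f_k)$ is rapidly decreasing then so is $(u_k)$. For general $\mathcal F$ we take the first $n$ steps of a resolution by sums of powers of $A$ and use properties 1 and 4.

To prove (ii) let $W=X\times\mathbb P$, let $p:W\to\mathbb P$ be the projection, and identify $X$ with the graph of $\pi$. For a coherent sheaf $\mathcal G$ on $W$, pulling back maps the complex defining $\hat H^\bullet(\mathbb P,p_*\mathcal G)$ to the complex defining $\hat H^\bullet(W,\mathcal G)$. Let $C^q(\mathcal G)$, $q\ge-1$, be the cohomology of the mapping cone. By Lemma 2 it suffices to show that $C^q(\mathcal F\otimes A^a)=0$ for all $q$.

Suppose that $\mathcal G=G\boxtimes G'$, where $G$ and $G'$ are line bundles and $H^q(X,G)=0$ for $q>0$. The operator $\bar\partial^*\Box^{-1}$ of the fixed bundle $G$ acts on forms on $W$ in the first variable. It preserves rapid decrease, because the weight depends only on the second variable. It is a homotopy between the identity and the projection onto $H^0(X,G)$ in the first variable. Hence $C^q(\mathcal G)=0$ for all $q$.

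Now let $\ell=\dim W+2$ and $\mathcal K_0=\mathcal F$. Choose exact sequences
$$
0\to\mathcal K_{j+1}\to\mathcal G_j\to\mathcal K_j\to0,\qquad0\le j<\ell,
$$
where each $\mathcal G_j$ is a sum of powers of $A\boxtimes H$. Tensor them with $A^a$. If $a$ is large they remain exact under $p_*$, by Serre's theorem, and their middle terms are sums of bundles of the kind just considered. Therefore
$$
C^q(\mathcal K_0\otimes A^a)\cong C^{q+\ell}(\mathcal K_\ell\otimes A^a).
$$
The last group is zero because $q+\ell>\dim W$. ∎

**Proposition 4.** *If $\mathcal G$ is a coherent sheaf on $\mathbb P$ supported in $Y$, then $\hat H^q(\mathbb P,\mathcal G)=0$ for all $q>0$.*

*Proof.* Call a sheaf acyclic if the conclusion holds for it. Extensions and direct summands of acyclic sheaves are acyclic. So is the quotient of an acyclic sheaf by an acyclic subsheaf.

We use induction on the dimension of the support, the case of empty support being trivial. By passing to the quotients of a finite filtration we may assume that $\mathcal G$ is an $\mathcal O_{Y'}$-module, where $Y'\subset Y$ is reduced and irreducible. Let $s$ be its generic rank on $Y'$. If $s=0$ the inductive hypothesis applies, so we assume $s>0$.

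Let $X'=\pi^{-1}(Y')$ and $\mathcal N=\pi_*(\mathcal O_{X'}\otimes A^a)$. For large $a$ this is an $\mathcal O_{Y'}$-module of generic rank $r>0$, and it is acyclic by the two parts of Lemma 3. By property 3 each $\mathcal N\otimes H^{-b}$ is acyclic too.

For large $b$ the sheaf $\mathcal Hom(\mathcal N^{\oplus s},\mathcal G^{\oplus r})\otimes H^b$ is generated by its sections. Hence there is a homomorphism
$$
\mathcal N^{\oplus s}\otimes H^{-b}\longrightarrow\mathcal G^{\oplus r}
$$
which is an isomorphism at a general point of $Y'$. Its kernel and cokernel have supports of smaller dimension, so they are acyclic. It follows that its image is acyclic, then that $\mathcal G^{\oplus r}$ is acyclic, and finally that $\mathcal G$ is acyclic. ∎

## 7. Conclusion of the proof of Theorem C

**Proposition 5.** *Under the assumptions of Section 6, if $E$ is a vector bundle on $X$ then every termwise zero class in $\hat H^q(X,E)$ is zero.*

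*Proof.* We may assume that $1\le q\le n$. For every large $a$, a given vector bundle is a subbundle of a sum of copies of $A^a$. Repeating this we obtain an exact sequence of bundles
$$
0\to E\to G^0\to G^1\to\dots\to G^{n+1}.
$$
We take the exponents so large that Lemma 3 applies to each $G^j$, and that $H^i(X,G^j\otimes L^k)=0$ for $i>0$ and all $k$. Then $\hat H^q(X,E)$ is the $q$-th cohomology of $\hat H^0(X,G^\bullet)$. In the same way $H^q(X,E\otimes L^k)$ is the $q$-th cohomology of $H^0(X,G^\bullet\otimes L^k)$, and these identifications are compatible with taking components.

A termwise zero class is thus represented by an element
$$
u\in\hat H^0(X,G^q)=\hat H^0(\mathbb P,\pi_*G^q)
$$
such that $u_k$ comes from $H^0(X,G^{q-1}\otimes L^k)$ for all large $k$. Let $\mathcal C$ be the cokernel of $\pi_*G^{q-1}\to\pi_*G^q$. The image of $u$ in $\hat H^0(\mathbb P,\mathcal C)$ is termwise zero, and so it is zero by property 2.

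By Proposition 4 the functor $\hat H^0(\mathbb P,\cdot)$ is exact on coherent sheaves supported in $Y$. Hence $u$ comes from $\hat H^0(\mathbb P,\pi_*G^{q-1})=\hat H^0(X,G^{q-1})$, and its class is zero. ∎

Now let $X$, $L$ and $E$ be as in Theorem C. Let $\mu:\tilde X\to X$ be a modification with $\tilde X$ smooth and projective. For a suitable $r$ the sections of $\mu^*L^r$ define a map with connected fibres (see [L, Theorem 2.1.27]). It suffices to treat the pairs $(L^r,E\otimes L^j)$ with $0\le j<r$. Thus we may assume that $\mu^*L$ satisfies the assumptions of Section 6.

Suppose that there is no polynomial gap. Then there are a degree $q$ and an increasing sequence $k_j$ such that $\lambda_q(k_j,E)\le k_j^{-j}$. For $k=k_j$ take $v_k$ as in (3) and set $f_k=\bar\partial v_k$. For other $k$ set $f_k=0$. By (1) we have $\sup|v_k|\le Ck^{n/2}$, and $(f_k)$ is rapidly decreasing.

The sequence $(\mu^*f_k)$ defines a termwise zero class on $\tilde X$. By Proposition 5 there is a rapidly decreasing sequence $(u_k)$ with $\bar\partial u_k=\mu^*f_k$ for large $k$.

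Let $\sharp$ be the conjugate linear Hodge operator on $X$, so that $(f,g)=\int f\wedge\sharp g$. For $k=k_j$ and $\lambda=\lambda_q(k,E)$ we have $\bar\partial\sharp f_k=\pm\sharp\bar\partial^*f_k=\pm\lambda\,\sharp v_k$. By Stokes' theorem
$$
\lambda=\|f_k\|^2=\int_{\tilde X}\bar\partial u_k\wedge\mu^*\sharp f_k=\pm\lambda\int_{\tilde X}u_k\wedge\mu^*\sharp v_k .
$$
Therefore $1\le Ck^{n/2}\sup|u_k|$ for $k=k_j$ and all large $j$. This contradicts the rapid decrease of $(u_k)$, and Theorem C is proved.

## 8. The number of small eigenvalues

From now on $\omega$ is Kähler and $L$ is semipositive. Let $N_q(\tau)$ be the number of eigenvalues of $\Box$ in $[0,\tau]$, counted with multiplicity, on $(0,q)$-forms with values in $L^k\otimes E$. Let $\gamma=1/(2n+2)$. The following is a uniform version of an estimate contained in the Morse inequalities of [D2].

**Lemma 4.** *If $q\ge1$ and $k^{-2/3}\le\varepsilon\le1$ then $N_q(\varepsilon k)\le C\varepsilon^\gamma k^n$.*

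*Proof.* We may assume that $k$ is large. Let $u$ be a form of norm one in the span of the corresponding eigenforms. By (2),
$$
\|\nabla^{0,1}u\|^2+k\int a_1|u|^2dV\le C\varepsilon k. \tag{5}
$$
Fix $x\in X$ and use the coordinates and frame of Section 2. Let $\eta=\varepsilon^{1/2}\ge k^{-1/3}$ and $B=\{|z|<\frac12k^{-1/2}\}$. We claim that
$$
\int_B|u|^2dV\le C\eta. \tag{6}
$$

If $a_1(x)>\eta$ then $a_1\ge\eta/2$ on $B$, since $a_1$ is Lipschitz. In this case (6) follows from (5).

If $a_1(x)\le\eta$, let $D$ be the polydisc given by $|z_1|<(k\eta)^{-1/2}$ and $|z_j|<k^{-1/2}$ for $j\ge2$. Since $\eta\ge k^{-1/3}$, we have $k|\varphi|\le C$ on $D$. By Hörmander's estimate and (5), each coefficient of $u$ can be written on $D$ as $g+v$, with $g$ holomorphic and
$$
\|v\|^2_{L^2(D)}\le C(\operatorname{diam}D)^2\,\varepsilon k\le C\eta .
$$
Then $\|g\|_{L^2(D)}\le C$, and the mean value inequality gives $|g|^2\le C\eta k^n$ on $B$. This proves (6).

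Write $|u(x)|=\kappa k^{n/2}$. By (1) we have $\kappa\le C$ and $|\nabla u|\le Ck^{(n+1)/2}$. Hence $|u|\ge\frac12\kappa k^{n/2}$ on a ball of radius $c\kappa k^{-1/2}$ contained in $B$. Now (6) gives $\kappa^{2n+2}\le C\eta$, that is, $|u(x)|^2\le C\varepsilon^\gamma k^n$.

Since $u$ is arbitrary, an orthonormal basis $\{u_j\}$ of the span satisfies $\sum|u_j(x)|^2\le C\varepsilon^\gamma k^n$. Integrating over $X$ we obtain the lemma. ∎

## 9. Analytic torsion

We prove Theorem D by the scheme of [BV]. The lower bound $ck$ used there is replaced by Lemma 4 and the polynomial gap. Let $r=\operatorname{rank}E$ and let $\Box_q$ denote $\Box$ on $(0,q)$-forms. We need two facts about the heat kernel, neither of which requires positivity.

The first is Bismut's theorem (see [B] and [MM, Theorem 1.6.1]). For each $t>0$,
$$
\lim_{k\to\infty}k^{-n}\operatorname{tr}e^{-t\Box_q/k}=r\int_X\sum_{|J|=q}e^{-t\sum_{j\in J}a_j}\prod_{j=1}^n\frac{a_j}{2\pi(1-e^{-ta_j})}\,dV, \tag{7}
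$$
where the factors are defined by continuity at $a_j=0$.

The second is the expansion for small time. Uniformly in $k$ and in $0<t\le1$,
$$
k^{-n}\operatorname{tr}e^{-t\Box_q/k}=\sum_{i=0}^nk^{-i}A_{q,i}(k)\,t^{i-n}+O(t). \tag{8}
$$
Here $A_{q,i}(k)$ is the $i$-th heat coefficient of $\Box_q$. It is a polynomial in $k$ of degree at most $i$, since each of its terms contains at most $i$ curvature factors (see [Gi]). The remainder is uniform because of the uniform bounds on the dilated operators in Section 2.

By (8), $N_q(\varepsilon k)\le C\varepsilon^nk^n$ when $\varepsilon\ge1$. Let $\delta=2\gamma/3$. Together with Lemma 4 this gives, for $q\ge1$ and all $\varepsilon\ge0$,
$$
k^{-n}N_q(\varepsilon k)\le C(\varepsilon^\gamma+\varepsilon^n+k^{-\delta}). \tag{9}
$$
In particular the harmonic forms of positive degree have dimension $O(k^{n-\delta})$. Set
$$
\Theta_k(t)=k^{-n}\sum_{q=1}^n(-1)^{q+1}q\sum_{\lambda>0}e^{-t\lambda/k}.
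$$
By (7), $\Theta_k(t)$ converges for each $t>0$ to
$$
\Theta(t)=\frac r{(2\pi)^n}\int_X\sum_{j=1}^n\frac{a_j}{e^{ta_j}-1}\prod_{l\ne j}a_l\;dV .
$$
By (8) we have $\Theta_k(t)=\sum_{j=-n}^0b_{j,k}t^j+O(t)$ uniformly for $t\le1$, with $b_{j,k}=b_j+O(k^{-\delta})$. The $b_j$ are necessarily the coefficients of $\Theta$, so that $b_0=-\frac{nr}2\int\Delta\,dV$.

For a function $\Phi(t)=\sum_{j=-n}^0\phi_jt^j+O(t)$ such that $\Phi(t)/t$ is integrable at infinity, we set
$$
\mathcal M[\Phi]=\int_0^1\Big(\Phi-\sum_{j\le0}\phi_jt^j\Big)\frac{dt}t+\int_1^\infty\Phi\,\frac{dt}t+\sum_{j<0}\frac{\phi_j}j-\Gamma'(1)\phi_0 .
$$
When $\Phi$ decays exponentially, this is the derivative at $s=0$ of $\Gamma(s)^{-1}\int_0^\infty\Phi(t)t^{s-1}dt$. For $\Phi=\Theta_k$ that transform is $k^{s-n}\zeta_k(s)$. Hence
$$
k^{-n}\zeta_k'(0)=\mathcal M[\Theta_k]-b_{0,k}\log k. \tag{10}
$$

For $t\ge1$ it follows from (9) that
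$$
k^{-n}\operatorname{tr}e^{-t\Box_q/2k}=\frac t2\int_0^\infty e^{-t\varepsilon/2}k^{-n}N_q(\varepsilon k)\,d\varepsilon\le C(t^{-\gamma}+k^{-\delta}).
$$
Therefore $|\Theta_k(t)|\le C(t^{-\gamma}+k^{-\delta})e^{-t\lambda(k,E)/2k}$. Since $\lambda(k,E)\ge ck^{-N}$, we obtain for $R\ge1$ and $k\geq2$
$$
\int_R^\infty|\Theta_k(t)|\frac{dt}t\le CR^{-\gamma}+Ck^{-\delta}\log k .
$$
On $(0,R]$ we use dominated convergence, and we conclude that $\mathcal M[\Theta_k]\to\mathcal M[\Theta]$.

It remains to compute $\mathcal M[\Theta]$. For $a>0$ the transform of $1/(e^{ta}-1)$ is $a^{-s}$ times Riemann's zeta function. Hence
$$
\mathcal M\Big[\frac a{e^{ta}-1}\Big]=\frac a2\log\frac a{2\pi}.
$$
This holds also for $a=0$, because $\mathcal M[1/t]=0$. The function $a/(e^{ta}-1)$ is at most $1/t$, and its expansion at $t=0$ is uniform for bounded $a$. So we may apply $\mathcal M$ under the integral sign, and we find $\mathcal M[\Theta]=\frac r2\int\Delta\log\Delta\,dV$. Substituting in (10) we obtain Theorem D.

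Finally, the hypothesis on the gap cannot be omitted. On the surface of Proposition 3 we have $a_1+a_2>0$ everywhere, so that $\Box_2\ge ck$ for large $k$, by (2). On a surface the positive spectrum of $\Box_1$ is the union of those of $\Box_0$ and $\Box_2$. Hence
$$
k^2\Theta_k(t)\ge e^{-t\lambda_0(k,\mathcal O)/k}-\operatorname{tr}e^{-t\Box_2/k}.
$$
Now (10) gives $\zeta_k'(0)\ge c\log(1/\lambda_0(k,\mathcal O))-Ck^2\log k$. For a suitable monodromy this exceeds any prescribed function of $k$ infinitely often.
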